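\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Po{\operatorname{Po}}
\newcommand\eps{\varepsilon}
\newcommand\gl{\lambda}
\newcommand\vt{\vartheta}
\newcommand\bbR{\mathbb R}
\newcommand\cK{\mathcal K}
\newcommand\cH{\mathcal H}
\newcommand\bu{\bar u}
\newcommand\bg{\bar g}
\newcommand\dd{\,d}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\dto{\overset{\mathrm d}{\to}}

\begin{document}

\title[The large components in the critical window]
{The distribution of the total size of the large components
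in the critical window of the random graph evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z_\eps$ be the sum of the points $\ge\eps$ in the limiting point process of
component sizes of the critical random graph. Janson and Spencer estimated its
mean and variance as $\eps\to0$. We find its density up to a factor $1+o(1)$,
from the Gaussian range out to deviations of the order of the mean. We also give
all its cumulants, uniformly in the position in the window, a necessary and
sufficient condition for asymptotic normality, and a law of the iterated
logarithm. A local limit theorem with large deviations is proved for $G(n,p)$
itself, for every cutoff $1\ll K\ll n^{2/3}$. Finally, we solve Janson and
Spencer's Poisson approximation problem for the number of points $\ge\eps$, with
the exact rate.
\end{abstract}

\maketitle

\section{Introduction}

Consider the random graph $G(n,p)$ with $p=n^{-1}+\gl n^{-4/3}$, where $\gl$ is
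real. In this range, the critical window, the component sizes divided by
$n^{2/3}$ converge in distribution to a point process $\Xi=\{\xi_i\}$ on
$(0,\infty)$ whose points accumulate only at $0$; see Aldous
\cite[Corollary 2]{Aldous}. Let
\[
Z_\eps:=\sum_{\xi_i\ge\eps}\xi_i,\qquad W_\eps:=\#\{i:\xi_i\ge\eps\},\qquad
c:=(2\pi)^{-1/2}.
\]
Janson and Spencer \cite[Theorem 1.1]{JS} discovered that $\Xi$ is rigid: for
fixed $\gl$, as $\eps\to0$,
\begin{equation}\label{js}
\E Z_\eps=2c\eps^{-1/2}+\gl+c\gl^2\eps^{1/2}+O(\eps),\qquad
\Var Z_\eps=2c\eps^{1/2}+O(\eps).
\end{equation}
They also asked whether $W_\eps$ is asymptotically Poisson in total variation
\cite[Remark 1.3]{JS}.

Much is known about the largest points of $\Xi$. The law of the largest one was
found by Pittel \cite{Pittel01}, and the joint density of the $k$ largest by van
der Hofstad, Kager and M\"uller \cite{HKM}. Sun \cite{Sun26} has recently bounded
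the factorial moments of all orders in a fixed interval of sizes, uniformly in
$n$. For the fluctuations as $\eps\to0$, however, we know of nothing beyond the
first two moments in \cite{JS}.

The purpose of this paper is to describe the whole distribution of $Z_\eps$. We
allow $\gl$ to vary with $\eps$; the natural parameter is $\ell=\gl\eps^{1/2}$.
Let $\varphi$ and $\Phi$ be the standard normal density and distribution
function, and define
\begin{gather*}
U(\ell):=2\varphi(\ell)+2\ell\Phi(\ell),\qquad
s(\ell):=\frac{2\Phi(\ell)-1}{\ell},\qquad v(\ell):=2\Phi(\ell)s(\ell),\\
A(\theta):=-2c\theta+c\int_0^1\frac{e^{\theta x}-1-\theta x}{x^{5/2}}\dd x,\qquad
B(\theta):=\frac14\int_0^1\frac{e^{\theta x}-1}{x}\dd x,
\end{gather*}
with $s(0)=2c$. Direct calculation gives
\begin{equation}\label{ident}
s(\ell)=A''(-\ell^2/2),\quad U'=2\Phi=1+\ell s,\quad
U(\ell)=\ell-A'(-\ell^2/2),\quad v=s+\ell s^2.
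\end{equation}
Both $U:\bbR\to(0,\infty)$ and $A':\bbR\to\bbR$ are increasing bijections. Let
$A^*(y):=\sup_\theta(\theta y-A(\theta))$ and, for $z>0$,
\[
R(\ell,z):=\ell^3/6+A^*(\ell-z),\qquad I(\ell,z):=R(\ell,z)-R(U^{-1}(z),z).
\]
By \eqref{ident}, $\partial R/\partial\ell$ has the sign of $U(\ell)-z$. Hence
$I(\ell,z)\ge0$, with equality only for $z=U(\ell)$. We can now state the main
theorem.

\begin{theorem}\label{T1}
Apart from an atom at $0$, $Z_\eps$ has a density $f$. As $\eps\to0$, uniformly
for $\ell=\gl\eps^{1/2}$ in a compact subset of $\bbR$ and $z$ in a compact
subset of $(0,\infty)$,
\begin{equation}\label{t1}
f(z\eps^{-1/2})\sim\eps^{-1/4}\,
\frac{e^{B(\vt)-B(-m^2/2)}}{\sqrt{4\pi\Phi(m)A''(\vt)}}\,
\exp\bigl(-\eps^{-3/2}I(\ell,z)\bigr),
\end{equation}
where $m$ and $\vt$ are given by $U(m)=z$ and $A'(\vt)=\ell-z$.
\end{theorem}

As $z\to U(\ell)$ we have $I(\ell,z)\sim(z-U(\ell))^2/(2v(\ell))$, and the
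fraction in \eqref{t1} tends to $(2\pi v(\ell))^{-1/2}$. Thus \eqref{t1} contains
a local central limit theorem, as well as sharp moderate and large deviation
estimates. In particular, by Scheff\'e's lemma, for fixed $\gl$ the variable
$\eps^{-1/4}(Z_\eps-2c\eps^{-1/2}-\gl)$ converges in total variation to
$N(0,2c)$.

The moment estimates \eqref{js} extend to all orders and to all $\gl$
simultaneously. We denote the $r$th cumulant by $\kappa_r$.

\begin{theorem}\label{T2}
For each $r\ge1$ there is an entire function $\cK_r$ on $\mathbb C^2$, given by
\eqref{K1} and \eqref{Kr}, such that for all $\gl\in\bbR$ and $\eps>0$,
\[
\kappa_r(Z_\eps)=\eps^{r-3/2}\cK_r(\gl\eps^{1/2},\eps^{3/2}).
\]
Moreover, $\cK_r(\ell,\eta)=\cK_r(\ell,0)+O(\eta)$ uniformly for $\ell\in\bbR$
and $0\le\eta\le1$. In particular, uniformly for all real $\gl$ and $0<\eps\le1$,
\[
\E Z_\eps=\eps^{-1/2}U(\gl\eps^{1/2})+O(\eps),\qquad
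\Var Z_\eps=\eps^{1/2}v(\gl\eps^{1/2})+O(\eps^2).
\]
\end{theorem}

For fixed $\gl$, the formulas \eqref{js} are therefore the first terms of series
in $\eps^{1/2}$ that converge for every $\eps>0$. The next terms are $-\eps/4$
for the mean and $2\gl\eps/\pi$ for the variance. We can also say exactly when
the limit is normal.

\begin{theorem}\label{T3}
Along any sequence of pairs $(\gl,\eps)\in\bbR\times(0,1]$,
\[
\frac{Z_\eps-\E Z_\eps}{\sqrt{\Var Z_\eps}}\dto N(0,1)
\quad\text{if and only if}\quad \eps^{-1}\E Z_\eps\to\infty.
\]
\end{theorem}

Results on $\Xi$ transfer to $G(n,p)$ only when $\eps\to0$ at some unspecified
slow rate. The proof of Theorem~\ref{T1}, however, works for the graph directly
and covers all intermediate sizes.

\begin{theorem}\label{T4}
Let $Y_K$ be the number of vertices of $G(n,p)$ in components of size at least
$K$. Suppose that $K\to\infty$ through integers, $K=o(n^{2/3})$ and
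$K^{1/2}(np-1)\to\ell_0\in\bbR$. Then
\[
\E Y_K\sim U(\ell_0)\,nK^{-1/2},\qquad \Var Y_K\sim v(\ell_0)\,nK^{1/2}.
\]
Moreover, uniformly for integers $y$ such that
$z:=U(\ell_0)+K^{1/2}(y-\E Y_K)/n$ lies in a compact subset of $(0,\infty)$,
\[
\P(Y_K=y)=\frac{1+o(1)}{\sqrt{2\pi\Var Y_K}}
\exp\bigl(-(1+o(1))\,nK^{-3/2}I(\ell_0,z)\bigr).
\]
\end{theorem}

\begin{remark}
When $np$ is a constant other than $1$, Pittel \cite{Pittel90} proved central
limit theorems for the giant and for the components of a fixed size, and Sun
\cite{Sun23} proved moderate deviation principles. For large deviations see
Puhalskii \cite{Puh}, Andreis, K\"onig and Patterson \cite{AKP}, and Andreis, Bet
and Phalempin \cite{ABP}. These papers concern other scales than
Theorem~\ref{T4}.
\end{remark}

Next we answer the question in \cite[Remark 1.3]{JS}.

\begin{theorem}\label{T5}
For fixed $\gl$, as $\eps\to0$,
\[
\dtv\bigl(W_\eps,\Po(\E W_\eps)\bigr)\sim
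\begin{cases}
3\pi^{-1}e^{-1/2}\,|\gl|\,\eps^{1/2},&\gl\ne0,\\
\sqrt6\,(2\pi)^{-5/4}(1+4e^{-3/2})\,\eps^{3/4},&\gl=0.
\end{cases}
\]
\end{theorem}

The last theorem shows how rigidity and Poisson behaviour fit together. The small
points are nearly Poisson. They determine the sum of the large points, and carry
no other information about them. (Compare the rigidity and tolerance of Ghosh and
Peres \cite{GP}.)

\begin{theorem}\label{T6}
Fix $\gl$, and let $\Pi$ be a Poisson process on $(0,\infty)$ with intensity
$cx^{-5/2}$.
\begin{enumerate}
\item $\dtv\bigl(\Xi|_{(0,\eps)},\Pi|_{(0,\eps)}\bigr)\to0$ as $\eps\to0$.
\item Almost surely, for each choice of sign,
\[
\limsup_{\eps\to0}\ \pm\frac{Z_\eps-2c\eps^{-1/2}-\gl}
{\eps^{1/4}\sqrt{\ln\ln(1/\eps)}}=\Bigl(\frac8\pi\Bigr)^{1/4}.
\]
\item For each $\eps>0$, $Z_\eps$ is a.s.\ a function of $\Xi|_{(0,\eps)}$. Given
$Z_\eps$, the processes $\Xi|_{(0,\eps)}$ and $\Xi|_{[\eps,\infty)}$ are
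independent.
\end{enumerate}
\end{theorem}

Theorems \ref{T2} and \ref{T3} are proved in Section~\ref{Scum},
Theorem~\ref{T6} in Section~\ref{Spo}, and Theorem~\ref{T5} in Section~\ref{SW}.
Theorems \ref{T1} and \ref{T4} are proved together in Sections \ref{Sset}
and~\ref{Spf}. The idea is that the law of $Z_\eps$ depends on $\gl$ only through
an explicit factor, so that any value can be made typical by changing $\gl$.

We write $[k]:=\{1,\dots,k\}$ and $x_S:=\sum_{i\in S}x_i$, and $\varphi_\sigma$ is
the centred normal density with variance $\sigma$. We use $\P_\gl$ and $\E_\gl$
when the parameter has to be shown. The letters $C$ and $c'$ denote positive
constants that may change from line to line.

\section{Correlation functions}

Besides \eqref{js}, we use the following results from \cite{JS}. Let $\Psi$ be
the moment generating function of the Brownian excursion area. It is entire with
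positive coefficients, $\Psi(t)=1+\sqrt{\pi/8}\,t+\dots$, and
$\Psi(t)\sim\frac12t^2e^{t^2/24}$ as $t\to+\infty$ \cite[(3.3), (3.4)]{JS}. Put
\[
\nu(x):=cx^{-5/2}\Psi(x^{3/2}),\quad h(\gl):=e^{\gl^3/6},\quad
\rho(x):=\frac{h(\gl-x)}{h(\gl)}=e^{-\gl^2x/2+\gl x^2/2-x^3/6},
\]
and let $\nu$ also denote the measure $\nu(x)\dd x$. By
\cite[Theorems 4.1 and 8.2]{JS}, for measurable $G\ge0$,
\begin{equation}\label{palm}
h(\gl)\E_\gl\sum_iG(\xi_i,\Xi)
=\int_0^\infty h(\gl-x)\E_{\gl-x}G(x,\Xi+\delta_x)\,\nu(dx).
\end{equation}
By iteration, the $k$th factorial moment measure of $\Xi$ is
$\rho(x_{[k]})\,\nu^k(dx)$; cf.\ \cite[Corollary 8.7]{JS}. For bounded $\gl$, and
any $a>0$ and $j\ge0$,
\begin{equation}\label{dom}
\rho(x_{[k]})\le Ce^{-x_{[k]}^3/12}\le C\prod_{i=1}^ke^{-x_i^3/12},\qquad
\int_a^\infty x^je^{-x^3/12}\,\nu(dx)<\infty.
\end{equation}
Hence $Z_a$ has finite moments. Moreover, if $F$ is bounded, measurable and zero
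near $0$, then
\begin{equation}\label{series}
\E_\gl\prod_i(1+F(\xi_i))=\sum_{k\ge0}\frac1{k!}
\int\rho(x_{[k]})\prod_{i=1}^kF(x_i)\,\nu^k(dx)
\end{equation}
is continuous in $\gl$. In particular, the law of $\Xi$ is measurable in $\gl$.

For sets of two or three indices define
\[
\Delta_{\{i,j\}}:=e^{x_ix_j(\gl-(x_i+x_j)/2)}-1,\qquad
\Delta_{\{i,j,l\}}:=e^{-x_ix_jx_l}-1.
\]

\begin{lemma}\label{Ltau}
The $k$th factorial cumulant measure of $\Xi$ is $\tau_k\,\nu^k$, where
\begin{equation}\label{tau}
\tau_k(x_1,\dots,x_k):=\prod_{i=1}^k\rho(x_i)\sum_{\cH}\prod_{S\in\cH}\Delta_S.
\end{equation}
The sum is over all connected hypergraphs $\cH$ with vertex set $[k]$ and edges
of size $2$ or $3$.
\end{lemma}

\begin{proof}
Expanding the square and the cube of $x_{[k]}$ gives
$\rho(x_{[k]})=\prod_i\rho(x_i)\prod_S(1+\Delta_S)$. Multiply out the last
product and group the resulting hypergraphs by their components. This writes
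$\rho(x_{[k]})$ as the sum, over the partitions of $[k]$, of the products of
$\tau$ over the blocks, which is the relation defining the factorial cumulant
densities.
\end{proof}

The standard relation between cumulants and factorial cumulant measures, see
\cite[Chapter 5]{DVJ}, gives for any interval $J$ bounded away from $0$
\begin{equation}\label{cum}
\kappa_r\Bigl(\sum_{\xi_i\in J}\xi_i\Bigr)
=\sum_{\{S_1,\dots,S_k\}}\int_{J^k}\tau_k\prod_{j=1}^kx_j^{|S_j|}\,\nu(dx_j),
\end{equation}
where the sum is over all partitions of $[r]$.

\section{Cumulants}\label{Scum}

In this section $\ell=\gl\eps^{1/2}$, $\eta=\eps^{3/2}$ and $x_i=\eps y_i$. Then
\begin{equation}\label{scale}
\begin{gathered}
\nu(dx)=\eta^{-1}cy^{-5/2}\Psi(\eta y^{3/2})\dd y,\qquad
\rho(x)=e^{-\ell^2y/2+\eta\ell y^2/2-\eta^2y^3/6},\\
\Delta_{\{i,j\}}=e^{\eta y_iy_j(\ell-\eta(y_i+y_j)/2)}-1,\qquad
\Delta_{\{i,j,l\}}=e^{-\eta^2y_iy_jy_l}-1.
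\end{gathered}
\end{equation}
Thus $\Delta_S$ is $\eta^{|S|-1}\prod_{i\in S}y_i$ times an entire function. A
connected hypergraph on $k\ge2$ vertices covers every vertex and has
$\sum_S(|S|-1)\ge k-1$. Consequently, for $k\ge2$,
\begin{equation}\label{entire}
\eta^{1-k}\tau_k/(y_1\cdots y_k)\text{ is an entire function of }
(y_1,\dots,y_k,\ell,\eta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\delta\to0$ in $\E Z_\eps=\E Z_\delta-\int_\delta^\eps x\rho\dd\nu$. By
\eqref{js},
\begin{equation}\label{mean}
\E Z_\eps=\gl+2c\eps^{-1/2}-\int_0^\eps\bigl(x\rho(x)\nu(x)-cx^{-3/2}\bigr)\dd x.
\end{equation}
By \eqref{scale} and \eqref{ident}, this equals $\eps^{-1/2}\cK_1(\ell,\eta)$,
where
\begin{equation}\label{K1}
\cK_1(\ell,\eta):=U(\ell)-c\int_0^1y^{-3/2}e^{-\ell^2y/2}
\Bigl(\Psi(\eta y^{3/2})e^{\eta\ell y^2/2-\eta^2y^3/6}-1\Bigr)\dd y.
\end{equation}

For $r\ge2$, apply \eqref{cum} with $J=[\delta,\eps)$. By \eqref{entire}, all the
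integrals converge as $\delta\to0$. Hence every central moment of
$Z_\delta-Z_\eps$ stays bounded. By \eqref{js}, $Z_\delta-\E Z_\delta\to0$ in
probability, so these central moments converge to those of $-Z_\eps$. It follows
that $\kappa_r(Z_\eps)=\eps^r\eta^{-1}\cK_r(\ell,\eta)$, where
\begin{equation}\label{Kr}
\cK_r(\ell,\eta):=(-1)^r\sum_{\{S_1,\dots,S_k\}}c^k\int_{(0,1)^k}
\eta^{1-k}\tau_k\prod_{j=1}^ky_j^{|S_j|-5/2}\Psi(\eta y_j^{3/2})\dd y_j.
\end{equation}
The functions \eqref{K1} and \eqref{Kr} are entire, the latter by
\eqref{entire}. Clearly $\cK_1(\ell,0)=U(\ell)$. At $\eta=0$ we have
$\eta^{-1}\tau_2=\ell y_1y_2e^{-\ell^2(y_1+y_2)/2}$, and so
$\cK_2(\ell,0)=s+\ell s^2=v(\ell)$.

For the uniformity, let $\ell\in\bbR$, let $\eta$ be complex with $|\eta|=2$, and
let $y\in(0,1)^k$. Then
\[
|\Delta_S|\le Ce^{C|\ell|y_{[k]}}
\min\Bigl(1,\ (1+|\ell|)\prod_{i\in S}y_i\Bigr).
\]
In each term of \eqref{tau}, use the second entry of the minimum for at most $k$
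edges that cover $[k]$, and the first entry for the other edges. Since
$C|\ell|\le\ell^2/4+C^2$, we get
$|\tau_k|\le C\prod_i(1+|\ell|)y_ie^{-\ell^2y_i/4}$ for $k\ge2$. The integrand
in \eqref{K1} and the integrand with $k=1$ in \eqref{Kr} are at most
$C(1+|\ell|)y^{-1/2}e^{-\ell^2y/4}$ in modulus. Now
\[
\sup_{\ell\in\bbR}\int_0^1(1+|\ell|)y^{-1/2}e^{-\ell^2y/4}\dd y<\infty.
\]
Hence $\cK_1-U$ and $\cK_r$, $r\ge2$, are bounded on $\bbR\times\{|\eta|=2\}$.
Cauchy's estimates in $\eta$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $\kappa_r=\kappa_r(Z_\eps)$. The limit is normal if
$\kappa_r/\kappa_2^{r/2}\to0$ for all $r\ge3$. It is not normal if
$\kappa_1/\kappa_2^{1/2}$ is bounded, because $Z_\eps\ge0$. By passing to
subsequences we may assume that $\eps\to\eps_0$ and
$\ell\to\ell_0\in[-\infty,\infty]$.

\emph{Case 1: $\ell_0$ is finite.} If $\eps_0=0$, Theorem~\ref{T2} gives
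$\kappa_1/\eps\to\infty$ and $\kappa_r/\kappa_2^{r/2}=O(\eta^{r/2-1})$, so both
conditions hold. If $\eps_0>0$, then $\kappa_1$ and $\kappa_2$ have finite limits.
The limit of $\kappa_2$ is positive, since $Z_{\eps_0}$ is unbounded. So both
conditions fail.

\emph{Case 2: $\ell_0=+\infty$.} Then $\gl\ge\ell\to\infty$, and
$\kappa_1/\eps\to\infty$ by Theorem~\ref{T2}. Substitute $x=y/\gl^2$ instead of
$x=\eps y$ in the derivation of \eqref{Kr}. This shows that
$\gl^{2r-3}\kappa_r$ is given by \eqref{Kr} with the parameters $(1,\gl^{-3})$
and the domain $(0,\gl^2\eps)^k$. On this domain $\gl^{-3}y_j\le\gl^{-1}$ and
$\gl^{-3}y_j^{3/2}\le1$. Hence, by \eqref{scale},
\[
\rho\le e^{-y/2+y/\gl},\qquad
|\Delta_S|\le\gl^{-3(|S|-1)}e^{y_S/\gl}\prod_{i\in S}y_i,
\]
and for large $\gl$ the integrands are dominated by
$C\prod_jy_j^{-1/2}e^{-y_j/4}$. Therefore $\kappa_r=O(\gl^{3-2r})$ for $r\ge2$.
Since $c\int_0^\infty y^{-1/2}e^{-y/2}\dd y=1$, we also get $\gl\kappa_2\to2$. So
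both conditions hold.

\emph{Case 3: $\ell_0=-\infty$.} Let $\Lambda(x):=\rho(x)\nu(x)$ and
$M:=\int_\eps^\infty\Lambda$. The function $\Psi(x^{3/2})e^{-x^3/6}$ is bounded
above on $(0,\infty)$ and bounded away from $0$ on $(0,2]$. As $\gl<0$, this gives
$\eta M\le Ce^{-\ell^2/2}$ and
\[
\Lambda(x)\le C\Lambda(x')e^{-\gl^2(x-x')/2},\qquad 0<x'\le\min(x,2).
\]
For fixed $0<\delta\le1$ and $a=(1+\delta)\eps$, we obtain
$M\ge c'\delta\eps\Lambda(a)$ and
$\int_a^\infty(x/\eps)^j\Lambda\le C\eps\ell^{-2}\Lambda(a)=o(M)$. Hence
$\int_\eps^\infty x^j\Lambda\sim\eps^jM$ for every $j\ge0$.

Now use \eqref{cum} with $J=[\eps,\infty)$. The exponent in each $\Delta_S$ is
negative, so its modulus bounds $|\Delta_S|$. By \eqref{scale}, a term with
$k\ge2$ is then $O(\eps^rM^k\eta^{k-1}|\ell|^C)=o(\eps^rM)$. Thus
$\kappa_r\sim\eps^rM$ for all $r\ge1$, and each of the two conditions is
equivalent to $M\to\infty$.
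\end{proof}

\section{A Poisson representation}\label{Spo}

Fix $a>0$. Sum over the ordered $k$-tuples of distinct points in $[a,\infty)$,
insert the indicator that there are no further points there, and apply
\eqref{palm} $k$ times. This gives
\begin{equation}\label{jan}
h(\gl)\E_\gl G(\Xi)=\sum_{k\ge0}\frac1{k!}\int_{[a,\infty)^k}h(\gl-x_{[k]})
\E_{\gl-x_{[k]}}\Bigl(G\Bigl(\Xi+\sum_i\delta_{x_i}\Bigr);Z_a=0\Bigr)\nu^k(dx).
\end{equation}
Define
\[
u_a(\gl):=h(\gl)\P_\gl(Z_a=0),\qquad
g_a:=\sum_{k\ge0}\frac1{k!}\bigl(\nu|_{[a,\infty)}\bigr)^{*k}.
\]
The function $u_a$ is continuous by \eqref{series}. The measure $g_a$ has a unit
atom at $0$ and a density $g_a(z)$ on $(0,\infty)$. By \eqref{jan},
\begin{equation}\label{law}
\P_\gl(Z_a\in dz)=h(\gl)^{-1}u_a(\gl-z)\,g_a(dz).
\end{equation}

For a configuration of points, let $T$ be the limit of $Z_\eps-2c\eps^{-1/2}$
along $\eps=2^{-j}$, when it exists. By \eqref{js},
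\begin{equation}\label{L2}
\E_\gl(Z_\eps-2c\eps^{-1/2}-\gl)^2=O(\eps^{1/2}),
\end{equation}
so $T=\gl$ a.s.\ under $\P_\gl$. Let $Q_a$ be the law of the Poisson process with
intensity $\nu|_{(0,a)}$. Under $Q_a$, $T$ is a compensated Poisson sum plus a
constant. Thus $\E e^{\theta T}=e^{\psi_a(\theta)}$ for $\theta\in\mathbb C$,
where
\begin{equation}\label{psi}
\psi_a(\theta):=-2ca^{-1/2}\theta
+\int_0^a\bigl((e^{\theta x}-1)\nu(x)-c\theta x^{-3/2}\bigr)\dd x.
\end{equation}
On every vertical line, $\Re\psi_a(\theta)\le-c'|\theta|^{3/2}$ for large
$|\theta|$. Hence $T$ has a continuous density under $Q_a$.

\begin{theorem}\label{Tpo}
For every $a>0$ there is a constant $C_a\in(0,\infty)$ such that
\begin{equation}\label{mix}
\int_{-\infty}^\infty h(\gl)\P_\gl(\Xi\in\cdot\,,\ Z_a=0)\dd\gl=C_aQ_a.
\end{equation}
In particular, $u_a/C_a$ is the density of $T$ under $Q_a$.
\end{theorem}

\begin{proof}
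Let $Q$ be the measure on the left. Integrating \eqref{palm} over $\gl$ gives
\[
\int\sum_{x\in\omega}G(x,\omega)\,Q(d\omega)
=\int_0^a\!\!\int G(x,\omega+\delta_x)\,Q(d\omega)\,\nu(dx).
\]
By Mecke's theorem \cite[Theorem 4.1]{LP}, $Q_a$ is the only probability measure
that satisfies this identity for all $G\ge0$. It remains to show that
$0<\int u_a<\infty$. The integral is positive because $\E_\gl W_a\to0$ as
$\gl\to-\infty$, by dominated convergence.

The function $e^tu_a(t)$ is continuous and tends to $0$ as $t\to-\infty$. For
large $L$ it therefore attains a positive maximum over $(-\infty,L]$, say at
$\gl$. Then $u_a(\gl-x)\le e^xu_a(\gl)$ for $x>0$. By \eqref{palm}, for
$\eps<a$,
\[
\E_\gl(Z_\eps\mid Z_a=0)=\int_\eps^ax\,\frac{u_a(\gl-x)}{u_a(\gl)}\,\nu(dx)
\le\int_\eps^axe^x\,\nu(dx).
\]
Subtract $2c\eps^{-1/2}$ and let $\eps\to0$. By \eqref{L2} and \eqref{psi} we get
$\gl\le\psi_a'(1)$, a bound that does not depend on $L$. Hence
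$u_a(t)\le Ce^{-t}$ on $\bbR$. Since also $u_a\le h$, the integral is finite.
\end{proof}

\begin{remark}
As a function of $a$, $u_a(\gl)/h(\gl)$ is the distribution function determined
by Pittel \cite{Pittel01}, and \eqref{law} is closely related to the joint
densities in \cite{HKM}. We claim no novelty for these two formulas. We need the
identity \eqref{mix} for the whole configuration.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T6}]
(i): By \eqref{jan} and \eqref{mix}, the law of $\Xi|_{(0,a)}$ on the event
$\{Z_a>0\}$ has the density
$D:=C_ah(\gl)^{-1}g_a(\gl-T)\mathbf 1[T<\gl]$ with respect to $Q_a$. By reverse
martingale convergence and Kolmogorov's zero--one law, the conditional
expectation of $D$ given the points in $(0,\eps)$ tends in $L^1(Q_a)$ to the
constant $\P_\gl(Z_a>0)$. Hence
\[
\limsup_{\eps\to0}\dtv(\Xi|_{(0,\eps)},Q_\eps)\le\P_\gl(Z_a=0),
\]
and the right side tends to $0$ with $a$, by \eqref{js}. Finally, the density of
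$Q_\eps$ with respect to the law of $\Pi|_{(0,\eps)}$ has second moment
$\exp\int_0^\eps(\Psi(x^{3/2})-1)^2cx^{-5/2}\dd x$, which tends to $1$.

(ii): For a configuration of points, put
\[
S_\eps:=\lim_{\delta\to0}\bigl(Z_\delta-Z_\eps-2c\delta^{-1/2}+2c\eps^{-1/2}\bigr).
\]
Consider the event that these limits exist and obey the asserted law of the
iterated logarithm. For every $a>0$, it depends only on the points in $(0,a)$. By
(i), it has the same probability for $\Xi$ as for $\Pi$. Since $T=\gl$ a.s., on
this event we have
\begin{equation}\label{ZS}
Z_\eps-2c\eps^{-1/2}-\gl=-S_\eps.
\end{equation}
So it suffices to treat $\Pi$.

Write $\Pi[x,\infty)=P(t_x)$, where $P$ is a unit rate Poisson process and
$t_x=\frac23cx^{-3/2}$. Let $\tilde P(t):=P(t)-t$. Integration by parts gives
$S_\eps=\int_0^\eps(\tilde P(t_x)-\tilde P(t_\eps))\dd x$; the limit exists since
$\tilde P(t_x)=O(x^{-4/5})$ a.s. By the Koml\'os--Major--Tusn\'ady theorem
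\cite[Section 7.5]{EK}, we may assume that $\tilde P(t)=\beta(t)+O(\ln t)$ a.s.\
as $t\to\infty$, where $\beta$ is a Brownian motion. Replacing $\tilde P$ by
$\beta$ changes $S_\eps$ by $O(\eps\ln(1/\eps))$. The resulting process in $\eps$
is continuous, centred and Gaussian, with independent increments and variance
$\int_0^\eps cx^{-1/2}\dd x=2c\eps^{1/2}$. The law of the iterated logarithm for
Brownian motion at time $0$ now gives the constant $\sqrt{4c}=(8/\pi)^{1/4}$.

(iii): The first assertion follows from \eqref{ZS}. By \eqref{jan}, the
conditional law of $\Xi|_{(0,\eps)}$ given $\Xi|_{[\eps,\infty)}$ is
$\P_{\gl-z}(\,\cdot\mid Z_\eps=0)$, where $z$ is the sum of the given points.
This proves the second.
\end{proof}

\section{A common setting for $\Xi$ and $G(n,p)$}\label{Sset}

The graph has a classical product form analogous to \eqref{jan}; see for example
\cite{Sun23}. Let $C(k,j)$ be the number of connected graphs on $[k]$ with
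$k-1+j$ edges. Put $n_0:=(1-p)/p$ and
\[
\Psi_k:=k^{2-k}\sum_{j\ge0}C(k,j)n_0^{-j},\quad
a_k:=n_0\frac{k^{k-2}e^{-k}}{k!}\Psi_k,\quad
h_n:=\frac{(n_0/e)^n}{n!}\Bigl(1+\frac1{n_0}\Bigr)^{\binom n2}.
\]
A given graph with $i$ edges has probability $n_0^{-i}(1+1/n_0)^{-\binom n2}$.
Hence, if $\sum_kkj_k=n$,
\begin{equation}\label{gibbs}
\P\bigl(G(n,p)\text{ has $j_k$ components of size $k$, for all }k\bigr)
=h_n^{-1}\prod_k\frac{a_k^{j_k}}{j_k!}.
\end{equation}
Bollob\'as' bound $C(k,j)\le(C/j)^{j/2}k^{k+3j/2-2}$ for $j\ge1$, see
\cite[Theorem V.20]{Bollobas} or \cite[(3.7)]{JS}, gives
\begin{equation}\label{psik}
\Psi_k=1+O(k^{3/2}/n_0),\qquad k\le n_0^{2/3}.
\end{equation}

We treat two models at once, with the following notation. Here $b\in\{1,2\}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
&\text{continuous model}&\text{discrete model}\\\hline
\eta&\eps^{3/2}&K^{3/2}/n_0\\
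\ell&\gl\eps^{1/2}&K^{1/2}(n/n_0-1)\\
X_b&\eps^{1/2}Z_{b\eps}&\eta Y_{bK}/K\\
\mu&\text{image of $\nu$ under }x\mapsto x/\eps&\sum_ka_k\delta_{k/K}\\
H(\ell)&\ell^3/6&\eta\ln h_n
\end{array}
\]
Limits are taken as $\eta\to0$, and also $K\to\infty$ in the discrete model. We
write $\P_\ell$ for the law with parameter $\ell$. In the discrete model,
changing $\ell$ means changing $n$ with $p$ and $K$ fixed, and $H$ is extended to
real $n$ by the gamma function. There $\ell$ and $X_b$ lie in translates of
$(\eta/K)\mathbb Z$. Parameters and arguments of densities are tacitly restricted
to the relevant lattice, and densities and $dt$ refer to $\eta/K$ times counting
measure.

By \eqref{scale}, \eqref{psik} and Stirling's formula, on $(0,2]$ we have,
respectively,
\begin{equation}\label{mu}
\eta\mu(dx)=e^{O(\eta)}cx^{-5/2}\dd x,\qquad
\eta\mu\{k/K\}=e^{O(\eta+1/k)}c(k/K)^{-5/2}K^{-1}.
\end{equation}
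For an interval $J\subseteq[1,\infty)$, let $\mu_J$ be the image of $\mu|_J$ under
$x\mapsto\eta x$. Define
\begin{gather*}
\bg_J:=\sum_{k\ge0}\mu_J^{*k}/k!,\qquad
\bu_b(\ell):=e^{H(\ell)/\eta}\P_\ell(X_b=0),\\
A_b(\theta):=\eta\ln\int e^{\theta t/\eta}\bu_b(t)\dd t,\qquad
z_b(\ell):=\ell-A_b'(-H'(\ell)),
\end{gather*}
with $\bu_b=0$ when $n<0$. From \eqref{jan} or \eqref{gibbs},
\begin{equation}\label{prod}
\P_\ell(X_b\in dz)=e^{-H(\ell)/\eta}\bu_b(\ell-z)\,\bg_{[b,\infty)}(dz),\qquad
\bu_2=\bu_1*\bg_{[1,2)}.
\end{equation}
By Theorem~\ref{Tpo} or \eqref{gibbs}, $A_b(\theta)$ equals, up to a term not
depending on $\theta$,
\begin{equation}\label{Ab}
\eta\psi_{b\eps}(\theta/\eps)\qquad\text{or}\qquad
\eta\sum_{k<bK}a_ke^{\theta k/K}-\theta K^{1/2}.
\end{equation}
In both cases $A_b''(\theta)=\eta\int_{(0,b)}x^2e^{\theta x}\mu(dx)$.

\begin{lemma}\label{Lset}
In both models the following hold, uniformly for bounded $\ell$ and $\theta$.
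\begin{enumerate}
\item $H'(\ell)=\ell^2/2+o(1)$, $H''(\ell)=\ell+o(1)$,
$A_b'(0)\to-2cb^{-1/2}$, and
$A_b''(\theta)=c\int_0^bx^{-1/2}e^{\theta x}\dd x+o(1)$.
In particular $A_1'\to A'$, $z_1\to U$ and $z_1'\to U'$.
\item $\E_\ell X_b=z_b(\ell)+O(\eta)$ and $\Var X_1\sim\eta v(\ell)$.
\item The density of $\bg_{[2,\infty)}$ satisfies
$\bg_{[2,\infty)}(z)\le C\bg_{[2,\infty)}(z+t)$ for $z>0$ and $0\le t\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The claim on $A_b''$ follows from \eqref{mu}. In the continuous model the
rest follows from \eqref{psi}. In the discrete model $n/n_0=1+\ell K^{-1/2}$, and
differentiation gives
\[
H'=K\Bigl(\frac n{n_0}-1-\ln\frac n{n_0}+O(n_0^{-1})\Bigr),\qquad
H''=n_0K^{1/2}\Bigl(\frac1{n_0}-\frac1n+O(n_0^{-2})\Bigr),
\]
which have the stated asymptotics. By \eqref{psik} and
$\sum_{k\ge1}k^{k-1}e^{-k}/k!=1$,
\[
A_b'(0)=-K^{1/2}\sum_{k\ge bK}\frac{k^{k-1}e^{-k}}{k!}+O(\eta)\to-2cb^{-1/2}.
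\]

(ii): Put $\theta=-H'(\ell)$ and
$\bar\rho(x):=e^{(H(\ell-\eta x)-H(\ell))/\eta}=e^{\theta x+O(\eta x^2)}$ for
$0<x\le2$. In the discrete model, \eqref{gibbs} shows that the component sizes
divided by $K$ have the factorial moment measures $\bar\rho(x)\mu(dx)$ and
$\bar\rho(x+y)\mu(dx)\mu(dy)$. Since the sizes add up to $n$,
\[
\E_\ell X_b=\ell-A_b'(0)-\eta\int_{(0,b)}x(\bar\rho(x)-1)\,\mu(dx).
\]
In the continuous model the same formula is \eqref{mean}, with $b\eps$ for
$\eps$. Replacing $\bar\rho(x)$ by $e^{\theta x}$ costs $O(\eta)$ and gives
$z_b(\ell)$.

The continuous variance is given by Theorem~\ref{T2}. In the discrete model,
\[
\Var X_1=\eta^2\int_{(0,1)}x^2\bar\rho\dd\mu
+\eta^2\iint_{(0,1)^2}xy\bigl(\bar\rho(x+y)-\bar\rho(x)\bar\rho(y)\bigr)
\mu(dx)\mu(dy).
\]
Here $\bar\rho(x+y)=\bar\rho(x)\bar\rho(y)e^{\eta xy(\ell+o(1))}$ by (i). Hence
$\Var X_1=\eta(s+\ell s^2+o(1))$.

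(iii): It is enough to show that the density of $\mu$ at $x\ge2$ is at most $C$
times its density at $x+t$, for $0\le t\le1$, because such an inequality passes
to convolutions with the same constant. In the continuous model it holds because
$\Psi$ is increasing. In the discrete model, by Stirling's formula, it is enough
that $\Psi_k$ is non-decreasing in $k$. For $j\ge1$, a graph counted by $C(k,j)$
consists of its $2$-core, with $r$ vertices say, and one of the $rk^{k-r-1}$
forests rooted at these vertices. If $d_{r,j}$ is the number of possible cores on
$[r]$, then
\[
k^{2-k}C(k,j)=k\sum_{r=3}^k\frac{d_{r,j}}{(r-1)!}\prod_{i<r}\Bigl(1-\frac ik\Bigr),
\]
which is non-decreasing in $k$.
\end{proof}

By \emph{tilting by $\theta$} we mean multiplying by $e^{\theta t/\eta}$ and
normalizing to total mass $1$. For $\bu_1$, $\bu_2$ and $\bg_{[1,2)}$, the
normalizing constants are $e^{A_1/\eta}$, $e^{A_2/\eta}$ and, by \eqref{prod},
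\begin{equation}\label{norm}
e^{(A_2(\theta)-A_1(\theta))/\eta}=\exp\int_{[1,2)}e^{\theta x}\mu(dx).
\end{equation}
The tilted laws have means $A_1'$, $A_2'$ and $A_2'-A_1'$. After centring, they
are the laws of the Poisson sums in Lemma~\ref{LA} in the appendix, so they obey
a local central limit theorem.

The limit of $A_b'$ is an increasing bijection of $\bbR$. So for bounded $y$, the
number $\vt_b(y):=(A_b')^{-1}(y)$ eventually exists and is bounded. The function
$\vt_b$ is the derivative of the Legendre transform $A_b^*$, and $\vt_b'$
converges locally uniformly to a positive continuous function. Tilting by
$\vt_b(y)$ and applying Lemma~\ref{LA} at the mean, we get, uniformly for bounded
$y$,
\begin{equation}\label{saddle}
\bu_b(y)\sim\bigl(2\pi\eta A_b''(\vt_b(y))\bigr)^{-1/2}e^{-A_b^*(y)/\eta}.
\end{equation}

\section{Proof of Theorems \ref{T1} and \ref{T4}}\label{Spf}

The other factor $\bg_{[b,\infty)}$ in \eqref{prod} cannot be treated like
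$\bu_b$: in the continuous model its Laplace transform is infinite everywhere. We
use instead that it does not depend on $\ell$. The first lemma is a likelihood
ratio argument in the manner of Le Cam. The device of changing the number of
vertices to obtain a central limit theorem was used for the giant component by
R\'ath \cite{Rath}.

In the two lemmas, $\ell\to\ell_0\in\bbR$, $\theta:=-H'(\ell)$ and
$s_b:=\lim A_b''(\theta)$. Thus $s_2>s_1=s(\ell_0)$.

\begin{lemma}\label{Lclt}
Under $\P_\ell$, $V:=(X_2-z_2(\ell))/\sqrt\eta\dto N(0,s_2+\ell_0s_2^2)$.
\end{lemma}

\begin{proof}
Fix $t\in\bbR$ and take parameters $\ell'=\ell+t'\sqrt\eta$ with $t'\to t$. Fix
also a large $L$. On $\{X_2\le L\}$, the likelihood ratio of the law of $X_2$
under $\P_{\ell'}$ to its law under $\P_\ell$ is, by \eqref{prod},
\[
\mathcal L=e^{(H(\ell)-H(\ell'))/\eta}\,\bu_2(\ell'-X_2)/\bu_2(\ell-X_2).
\]
Note that $-H'(\ell)=\vt_2(\ell-z_2(\ell))$. By \eqref{saddle} and Taylor's
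formula, uniformly on $\{X_2\le L\}$,
\begin{equation}\label{lr}
\ln\mathcal L=t'\,\frac{\vt_2(\ell-z_2(\ell))-\vt_2(\ell-X_2)}{\sqrt\eta}
-\frac{t^2}2\bigl(\ell_0+\vt_2'(\ell-X_2)\bigr)+o(1).
\end{equation}
For $t=\pm1$ this gives $\mathcal L\ge c'e^{c'|V|}$ when $\pm V\ge0$ and
$X_2\le L$, with $c'$ depending on $L$. Since $\E_\ell(\mathcal L;X_2\le L)\le1$,
we get $\E_\ell(e^{c'|V|};X_2\le L)=O(1)$. Also $\P_\ell(X_2>L)\le C/L$ by
Lemma~\ref{Lset}(ii), with $C$ independent of $L$. Hence $V$ is tight under
$\P_\ell$. The same argument applies to the sequence $\ell'$, and
$z_2(\ell')-z_2(\ell)=O(\sqrt\eta)$. So $V$ is tight under $\P_{\ell'}$ too.

Let $V\dto V_\infty$ under $\P_\ell$ along a subsequence. For continuous $F$ with
compact support, \eqref{lr} gives
\[
\E_{\ell'}F(V)=\E_\ell\bigl(F(V)\mathcal L\bigr)\to
\E\Bigl(F(V_\infty)\,e^{tV_\infty/s_2-t^2(\ell_0+1/s_2)/2}\Bigr).
\]
By the tightness under $\P_{\ell'}$, the limiting measure has total mass $1$.
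Hence $\E e^{tV_\infty/s_2}=e^{t^2(\ell_0+1/s_2)/2}$ for all real $t$, which
identifies $V_\infty$.
\end{proof}

We now use the points in $[1,2)$ to smooth the distribution. (For the giant
component, smoothing was used to pass from a central to a local limit theorem in
\cite{BCK}.) Let $f_{\ell,b}$ be the density of $X_b$ on $(0,\infty)$ given by
\eqref{prod}.

\begin{lemma}\label{Lllt}
If $z=z_1(\ell)+w\sqrt\eta$ with $w\to w_0$, then
$\sqrt\eta\,f_{\ell,1}(z)\to\varphi_{v(\ell_0)}(w_0)$.
\end{lemma}

\begin{proof}
Note that $z\to U(\ell_0)>0$. Let $g^\circ$ be the density of
$\bg_{[1,2)}-\delta_0$; it vanishes on $(-\infty,0]$. Since
$\bg_{[1,\infty)}=\bg_{[1,2)}*\bg_{[2,\infty)}$, \eqref{prod} gives
\begin{equation}\label{split}
f_{\ell,1}(z)=\E_\ell q(X_2)+\frac{\bu_1(\ell-z)}{\bu_2(\ell-z)}f_{\ell,2}(z),
\qquad q(y):=\frac{\bu_1(\ell-z)g^\circ(z-y)}{\bu_2(\ell-y)},
\end{equation}
where $q(y)=0$ for $y\ge z$.

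The last term in the formula for $f_{\ell,1}(z)$ tends to $0$. Indeed,
Lemma~\ref{Lset}(iii) and \eqref{saddle} give
$f_{\ell,2}(z)\le Cf_{\ell,2}(z+t)$ for $0\le t\le\eta$. Integrating over $t$
yields $f_{\ell,2}(z)\le C/\eta$. On the other hand, tilting by $\vt_2(\ell-z)$
and using Lemma~\ref{LA} and \eqref{norm}, we find
$\bu_1(\ell-z)/\bu_2(\ell-z)\le Ce^{-c'/\eta}$.

By \eqref{norm}, $q(y)$ is unchanged if $\bu_1$, $\bg_{[1,2)}$ and $\bu_2$ are all
tilted by the same parameter. For $0\le y\le z$, tilt by $\vt_2(\ell-y)$. By
Lemma~\ref{LA}, each factor of the numerator is then $O(\eta^{-1/2})$, and the
denominator is at least $c'\eta^{-1/2}$. So $\sqrt\eta\,q$ is uniformly bounded on
$[0,\infty)$. If $y=z_2(\ell)+w'\sqrt\eta$ with $w'$ bounded, tilt by $\theta$
instead. The three arguments then differ from the corresponding means by
$-w\sqrt\eta$, $(w-w')\sqrt\eta$ and $-w'\sqrt\eta$. Hence, uniformly,
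\[
\sqrt\eta\,q(y)
=\frac{\varphi_{s_1}(w_0)\varphi_{s_2-s_1}(w_0-w')}{\varphi_{s_2}(w')}+o(1)
=\varphi_{s_1-s_1^2/s_2}\Bigl(w_0-\frac{s_1}{s_2}w'\Bigr)+o(1).
\]
By Lemma~\ref{Lclt}, $\sqrt\eta\,\E_\ell q(X_2)$ tends to the value at $w_0$ of
the centred normal density with variance
\[
s_1-\frac{s_1^2}{s_2}+\frac{s_1^2}{s_2^2}(s_2+\ell_0s_2^2)
=s_1+\ell_0s_1^2=v(\ell_0).\qedhere
\]
\end{proof}

Now let $\ell$ be bounded and let $x$ lie in a compact subset of $(0,\infty)$. By
Lemma~\ref{Lset}(i) there is a bounded parameter $m$ with $z_1(m)=x+O(\eta)$. For
any such $m$, Lemma~\ref{Lllt}, applied along subsequences, gives
$f_{m,1}(x)\sim(4\pi\eta\Phi(m)s(m))^{-1/2}$ uniformly. By \eqref{prod},
\[
f_{\ell,1}(x)=f_{m,1}(x)\,e^{(H(m)-H(\ell))/\eta}\,
\frac{\bu_1(\ell-x)}{\bu_1(m-x)}.
\]
Put $R_\eta(\ell,x):=H(\ell)+A_1^*(\ell-x)$. Since
$A_1''(\vt_1(m-x))\sim s(m)$, \eqref{saddle} yields, uniformly and in both
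models,
\begin{equation}\label{sharp}
f_{\ell,1}(x)\sim
\frac{\exp\bigl(-(R_\eta(\ell,x)-R_\eta(m,x))/\eta\bigr)}
{\sqrt{4\pi\eta\,\Phi(m)A''(\vt_1(\ell-x))}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
The density exists by \eqref{law}, and
$f(z\eps^{-1/2})=\eps^{1/2}f_{\ell,1}(z)$. By \eqref{Ab} and \eqref{psi}, up to an
additive constant, which cancels in \eqref{sharp},
\[
A_1(\theta)=A(\theta)+c\int_0^1(e^{\theta y}-1)
\frac{\Psi(\eta y^{3/2})-1}{y^{5/2}}\dd y=A(\theta)+\eta B(\theta)+O(\eta^2),
\]
because $c\sqrt{\pi/8}=1/4$. Similarly $A_1'=A'+O(\eta)$, locally uniformly.
Hence $z_1=U+O(\eta)$, and we may take $x=z$ and $m=U^{-1}(z)$ in \eqref{sharp}.
Further, if $A'(\theta)=y$ is bounded, then $\vt_1(y)=\theta+O(\eta)$ and
$A_1^*(y)=A^*(y)-\eta B(\theta)+O(\eta^2)$. We use this for $y=\ell-z$, where
$\theta=\vt$, and for $y=m-z$, where $\theta=-m^2/2$. Then \eqref{sharp} becomes
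\eqref{t1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Here $n_0\sim n$, $\eta\sim K^{3/2}/n\to0$ and $\ell\to\ell_0$. The mean and
variance follow from Lemma~\ref{Lset}. Let $x=\eta y/K$, so that
$\P(Y_K=y)=(\eta/K)f_{\ell,1}(x)$, and let $d:=z-U(\ell_0)$. By
Lemma~\ref{Lset}(ii),
\[
x-z_1(\ell)=(1+o(1))d+O(\eta).
\]
We may assume that $z\to z_0>0$.

If $z_0\ne U(\ell_0)$, then
$R_\eta(\ell,x)-R_\eta(m,x)\to I(\ell_0,z_0)>0$, because
$\partial_\ell R_\eta\to\partial_\ell R$ locally uniformly. The result follows
from \eqref{sharp}, since bounded factors are absorbed in the exponent.

If $z_0=U(\ell_0)$, then $m-\ell=(1+o(1))d/U'(\ell_0)+O(\eta)$. We have
$\partial_\ell R_\eta(m,x)=H'(m)+\vt_1(m-x)=O(\eta)$. Between $\ell$ and $m$, the
second derivative tends to $\ell_0+1/s(\ell_0)=U'(\ell_0)/s(\ell_0)$. Hence
\[
R_\eta(\ell,x)-R_\eta(m,x)=(1+o(1))\frac{d^2}{2v(\ell_0)}+o(\eta).
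\]
The same expansion for $R$ gives $I(\ell_0,z)=(1+o(1))d^2/(2v(\ell_0))$. The
denominator in \eqref{sharp} is asymptotic to $(2\pi\eta v(\ell_0))^{1/2}$, and
the result follows in this case too.
\end{proof}

\begin{remark}
Formula \eqref{sharp} gives $\P(Y_K=y)$ up to a factor $1+o(1)$, at the price of
a less explicit exponent. We have not determined the density asymptotically when
$z\to0$, $z\to\infty$ or $|\ell|\to\infty$. For unbounded $\ell$ we have only
Theorems \ref{T2} and \ref{T3}.
\end{remark}

\section{Proof of Theorem \ref{T5}}\label{SW}

Fix $\gl$, let $\eps$ be small, and write $W=W_\eps$ and
$M=\E W=\int_\eps^\infty\rho\dd\nu$. Then
\[
M=\nu[\eps,1)+O(\eps^{-1/2})\sim\tfrac23c\eps^{-3/2}.
\]
We compare generating functions, as in the mod-Poisson expansions of Barbour,
Kowalski and Nikeghbali \cite{BKN}.

\begin{lemma}\label{LW}
\begin{enumerate}
\item The entire function $D(\zeta):=e^{-M\zeta}\E(1+\zeta)^W$ is $O(1)$ for
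$|\zeta|\le\eps^{1/2}$.
\item For every fixed $j$, $\E e^{itW}=O(\eps^j)$ uniformly for
$\frac12\eps^{1/2}\le|t|\le\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_\zeta(x):=h(x)\E_x((1+\zeta)^W;Z_1=0)$, which is continuous in $x$ by
\eqref{series}. By \eqref{jan},
\begin{equation}\label{w1}
h(\gl)\E(1+\zeta)^W=\sum_{k\ge0}\frac{(1+\zeta)^k}{k!}
\int_{[1,\infty)^k}F_\zeta(\gl-x_{[k]})\,\nu^k(dx).
\end{equation}
Put $\alpha(\theta):=\int_\eps^1e^{\theta x}\nu(dx)$. By Theorem~\ref{Tpo},
$\int e^{\theta x}F_\zeta(x)\dd x=C_1e^{\psi_1(\theta)+\zeta\alpha(\theta)}$.
Fourier inversion gives, for any $\sigma\ge0$,
\begin{equation}\label{w2}
F_\zeta(\gl-y)=\frac{C_1}{2\pi}\int_{-\infty}^\infty
e^{-\theta(\gl-y)+\psi_1(\theta)+\zeta\alpha(\theta)}\dd w,
\qquad\theta=-\sigma+iw.
\end{equation}

(i): For $\Re\theta\le0$ we have $|e^{\theta x}-1|\le|\theta|x$. Hence
$|\zeta(\alpha(\theta)-M)|\le C(1+|\theta|)$, and
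\[
\psi_1(\theta)=c\int_0^\infty\frac{e^{\theta x}-1-\theta x}{x^{5/2}}\dd x
+O(|\theta|)=\tfrac13(-2\theta)^{3/2}+O(|\theta|).
\]
The integral shows that $\Re(-2\theta)^{3/2}\le(2\sigma)^{3/2}$. If
$|w|\ge2\sigma$, then $\Re(-2\theta)^{3/2}\le-c'|w|^{3/2}$, since
$\frac32\arctan2>\pi/2$. Therefore
\[
|e^{-M\zeta}F_\zeta(\gl-y)|
\le C\exp\bigl(-\sigma y+\tfrac13(2\sigma)^{3/2}+C\sigma\bigr).
\]
For $y\ge0$ choose $\sigma=y^2/2$. The bound becomes
$Ce^{-y^3/6+Cy^2}\le Ce^{-y^3/12}$, and (i) follows from \eqref{w1} and
\eqref{dom}.

(ii): Take $1+\zeta=e^{it}$ and $\sigma=0$. The integrand in \eqref{w2} has
modulus
\[
\exp\Bigl(-\int_0^\eps(1-\cos wx)\,\nu(dx)
-\int_\eps^1\bigl(1-\cos(wx+t)\bigr)\nu(dx)\Bigr).
\]
The first integral is at least $c'\min(\eps^{1/2}w^2,|w|^{3/2})$. For the second,
note that for all real $a$ and $|t|\le\pi$,
\[
\int_1^2\cos(ax+t)\dd x=\frac{\sin(a/2)}{a/2}\cos(3a/2+t)\le1-c't^2.
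\]
Indeed, if $|a|\ge|t|/3$, the first factor has modulus at most $1-c't^2$.
Otherwise it lies in $(0,1]$, and the second factor is at most $\cos(t/2)$. Using
only $x\le2\eps$, we see that the second integral is at least
$c't^2\eps^{-3/2}\ge c'\eps^{-1/2}/4$. Integrating over $w$ gives
$|F_\zeta|\le C\exp(-c'\eps^{-1/2})$.

Let $L=\eps^{-1/7}$. By \eqref{dom}, $g_1[0,L]\le Ce^{L^3/12}$. So the event
$\{Z_1\le L\}$, which corresponds to $x_{[k]}\le L$, contributes
$O(\exp(L^3-c'\eps^{-1/2}))$ to \eqref{w1}. Its complement has probability
$O(\eps^j)$, since $Z_1$ has finite moments.
\end{proof}

Let $\gamma_k:=\int_{[\eps,\infty)^k}\tau_k\dd\nu^k$ be the factorial cumulants
of $W$. By \eqref{tau}, the function $\tau_k/(x_1\cdots x_k)$ is entire for
$k\ge2$. At the origin it equals $\gl$ for $k=2$ and $-1$ for $k=3$. It is
$O(\prod_ie^{-x_i^3/12})$ on $[0,\infty)^k$, because the exponents in the
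$\Delta_S$ are bounded above there. Since
$\int_\eps^1x\,\nu(dx)=2c\eps^{-1/2}+O(1)$ and $\int_0^1x^2\,\nu(dx)<\infty$, it
follows that
\begin{equation}\label{gamma}
\gamma_2=4c^2\gl\eps^{-1}+O(\eps^{-1/2}),\qquad
\gamma_3=-8c^3\eps^{-3/2}+O(\eps^{-1}).
\end{equation}
Near $0$ we have $\ln D(\zeta)=\sum_{k\ge2}\gamma_k\zeta^k/k!$. Hence
Lemma~\ref{LW}(i) and Cauchy's estimates give
\begin{equation}\label{Dexp}
D(\zeta)=1+\tfrac12\gamma_2\zeta^2+\tfrac16\gamma_3\zeta^3
+O(\eps^{-2}|\zeta|^4),\qquad|\zeta|\le\tfrac12\eps^{1/2}.
\end{equation}

Let $P_j:=\P(\Po(M)=j)$, $\nabla P_j:=P_{j-1}-P_j$ and
$P^*:=P+\frac12\gamma_2\nabla^2P+\frac16\gamma_3\nabla^3P$. With
$\zeta=e^{it}-1$, the Fourier transform of $P^*$ is $e^{M\zeta}$ times the
polynomial in \eqref{Dexp}, and $|e^{M\zeta}|\le e^{-c'Mt^2}$ for $|t|\le\pi$. By
\eqref{Dexp}, Lemma~\ref{LW}(ii) and Fourier inversion,
\[
\sup_j|\P(W=j)-P_j^*|=O(\eps^{-2}M^{-5/2})=O(\eps M^{-1/2}).
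\]
We sum this over $|j-M|\le2M^{1/2}\ln(1/\eps)$. The variable $W$ lies outside this
range with probability $O(\eps)$, by Markov's inequality and Lemma~\ref{LW}(i)
with $\zeta=\pm M^{-1/2}$. The sum of $|P_j^*|$ outside it is $O(\eps)$ too, by
the Chernoff bound for $\Po(M)$. Thus
\begin{equation}\label{tv}
\dtv(W,\Po(M))=\sum_j\Bigl|\frac{\gamma_2}4\nabla^2P_j
+\frac{\gamma_3}{12}\nabla^3P_j\Bigr|+O\bigl(\eps\ln(1/\eps)\bigr).
\end{equation}
Finally,
\[
\nabla^2P_j=\frac{(j-M)^2-j}{M^2}P_j,\qquad
\nabla^3P_j=\frac{(j-M)^3-3j(j-M)+2j}{M^3}P_j.
\]
The central limit theorem for $\Po(M)$, with convergence of moments, gives
\begin{align*}
M\sum_j|\nabla^2P_j|&\to\int|x^2-1|\varphi(x)\dd x=4ce^{-1/2},\\
M^{3/2}\sum_j|\nabla^3P_j|&\to\int|x^3-3x|\varphi(x)\dd x=2c(1+4e^{-3/2}).
\end{align*}
By \eqref{gamma}, $|\gamma_3|/M^{3/2}\sim(6c)^{3/2}\eps^{3/4}$. Also
$\gamma_2/M\sim6c\gl\eps^{1/2}$ if $\gl\ne0$, while $\gamma_2/M=O(\eps)$ if
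$\gl=0$. So \eqref{tv} is asymptotic to $6c^2e^{-1/2}|\gl|\eps^{1/2}$ in the first
case and to $\sqrt6\,c^{5/2}(1+4e^{-3/2})\eps^{3/4}$ in the second. This proves
Theorem~\ref{T5}. \qed

\appendix
\section{Sums over a Poisson process}

We prove here the local limit theorem used in Sections \ref{Sset} and \ref{Spf}.
It is of a standard type, but we need it with no relation between the rates at
which $\eta\to0$ and $K\to\infty$. Put $K=\infty$ in the continuous model.

\begin{lemma}\label{LA}
Assume \eqref{mu}, and let $J$ be $(0,1)$, $(0,2)$ or $[1,2)$. Let $\omega$ be a
Poisson process on $J$ with intensity $\mu_\theta(dx):=e^{\theta x}\mu(dx)$. Let
$f$ be the density of $S:=\eta\int_Jx\,d(\omega-\mu_\theta)$, where for $J=[1,2)$
the contribution of the event $\omega=\emptyset$ is left out. Then, uniformly for
bounded $\theta$,
\[
\sup_w\bigl|\sqrt\eta\,f(w\sqrt\eta)-\varphi_\sigma(w)\bigr|\to0,\qquad
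\sigma:=c\int_Jx^{-1/2}e^{\theta x}\dd x.
\]
\end{lemma}

\begin{proof}
We may assume that $\theta$ converges. Let
\[
\chi(t):=\E e^{itS/\eta}=\exp\int_J(e^{itx}-1-itx)\,\mu_\theta(dx).
\]
By \eqref{mu}, $\chi(t\sqrt\eta)=e^{-\sigma t^2/2}+o(1)$ for fixed $t$, and
$|\chi(t)|\le e^{-c't^2/\eta}$ for $|t|\le1$. Consider the inversion integral
\[
\frac1{2\pi\sqrt\eta}\int_{-\pi K}^{\pi K}e^{-itw/\sqrt\eta}\chi(t)\dd t.
\]
By dominated convergence, the range $|t|\le1$ contributes
$\varphi_\sigma(w)+o(1)$, uniformly in $w$.

Let $J=(0,b)$ and $1\le|t|\le\pi K$. By \eqref{mu},
$\eta\int_{(0,r]}x^2\dd\mu_\theta\ge c'r^{1/2}$ for $1/K\le r\le1/2$. Taking
$r=\min(\pi/|t|,1/2)$ gives $|\chi(t)|\le\exp(-c'|t|^{3/2}/\eta)$. So this range
is negligible.

Let $J=[1,2)$. Put $\hat\mu(t):=\int_Je^{itx}\dd\mu_\theta$ and
$a:=\hat\mu(0)$, which is of order $1/\eta$. The event that $\omega$ has exactly
one point contributes $O(\eta^{-2}e^{-a})$ to $f$. On the event that it has at
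least two points, the Fourier transform differs from $\chi$ by at most
$(1+a)e^{-a}$, and its modulus is at most $|\hat\mu|^2e^{|\hat\mu|-a}$. By
\eqref{mu}, $\mu_\theta$ dominates $c'/\eta$ times the uniform distribution on
$J$, or on $J\cap K^{-1}\mathbb Z$. The characteristic function of that
distribution has modulus at most $1-c'$ for $1\le|t|\le\pi K$. Hence
$|\hat\mu(t)|\le a-c'/\eta$ in this range. By Parseval's identity,
$\int_{-\pi K}^{\pi K}|\hat\mu|^2\dd t=O(\eta^{-2})$. So the range $|t|\ge1$ is
again negligible.
\end{proof}

\end{document}
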